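# Simple linearly compact commutative rigid superalgebras: a short proof and a corrected list

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple linearly compact commutative rigid superalgebras which are not Jordan, by a short argument in which the computations are displayed. The answer differs from the one published by Cantarini and Kac. There are eleven such superalgebras: three are new, and two of the ten on the earlier list drop out. We also show that the published anti-commutative list is incomplete.

## Introduction

The Tits–Kantor–Koecher (TKK) construction turns a Jordan superalgebra into a $\mathbb Z$-graded Lie superalgebra. Through it, the classifications of simple finite-dimensional [K1] and linearly compact [K3] Lie superalgebras led to those of simple Jordan superalgebras [K2], [CK3]. Cantarini and Kac [CK4] applied the construction to a larger class of algebras, which Kantor had called quasi-conservative (see the surveys [Ka], [P]).

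Let $J$ be a linearly compact superalgebra with product $\mu$. Let $Str(J)$ be the closed Lie superalgebra generated by the left multiplications $L_a$, and let $R(J)$ be the closed $Str(J)$-module of bilinear maps generated by $\mu$. One calls $J$ *rigid* if
$$R(J)=Str(J)\mu+\mathbb F\mu .$$
We make it part of the definition that $Str(J)$ is linearly compact. This is vacuous in finite dimension. According to [CK4, Proposition 7.2(c)] it always holds, but we do not reprove that statement.

The two main theorems of [CK4] assert that the simple rigid superalgebras, other than Jordan and Lie superalgebras, number ten in the commutative case, and form four series and twenty-two exceptions in the anti-commutative case. **Neither assertion is correct as stated.** We prove a corrected form of the first. For the second we give a counterexample, but not a corrected list.

**Theorem 0.1.** *Up to isomorphism, there are exactly eleven simple linearly compact commutative rigid superalgebras which are not Jordan: the finite-dimensional*
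$$JS_{0,2},\quad JW_{0,4},\quad JH_{0,7},\quad JS_{0,8},\quad JS_{0,16},$$
*and the infinite-dimensional*
$$JS_{1,1},\quad JSKO_{1,2},\quad JSHO_{2,2},\quad JS_{1,4},\quad JS_{1,8},\quad JS'_{1,8}.$$

They are constructed in Section 2. The new ones are $JH_{0,7}$, $JS_{1,4}$ and $JS'_{1,8}$. The smallest of these is $\Lambda(\theta_1,\theta_2,\theta_3)/\mathbb F1$ with the product
$$f\circ g=(-1)^{p(f)}\big(D_1(f)D_2(g)-D_2(f)D_1(g)\big),\tag{0.1}$$
where $D_1=\partial_1+\theta_1\theta_3\partial_3$, $D_2=\partial_2+\theta_1\theta_2\partial_3$ and $\partial_i=\partial/\partial\theta_i$. No entry of the list in [CK4] has dimension 7.

**Theorem 0.2.** *Let $\omega=(1+x_1^2)\,dx_2$. The formal vector fields in $x_1,x_2$, with the product*
$$X\bullet Y=[X,Y]+\omega(Y)X-\omega(X)Y,\tag{0.2}$$
*form a simple anti-commutative rigid algebra. It is not a Lie algebra and does not occur in [CK4, Theorem 0.2].*

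Like [CK4], we rely on the classification of simple Lie superalgebras. We also take three ideas from that paper: the reduction to a simple graded Lie superalgebra, the comparison of sizes, and an open orbit argument going back to [K2]. All three are proved below in the form needed. The simplification comes from the following points.

* The odd part of a simple superalgebra cannot have zero square unless it vanishes.
* The size comparison can be made on a quotient of the even part. Together with the first point, this handles the odd Hamiltonian, odd contact and exceptional Lie superalgebras without a list of their gradings.
* Seven of the eleven products are given by a pair of odd vector fields, for which rigidity is a triangular linear system.

Rigidity is thus an infinitesimal stability condition in the sense of singularity theory. The form $\omega$ is one of Martinet's normal forms [M], and the pair defining $JS'_{1,8}$ is modelled on the Grushin frame $\partial_x,\ x\partial_z$. Finite-dimensional gradings of depth one were studied in general in [AS].

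The field $\mathbb F$ is algebraically closed of characteristic zero. Subalgebras, ideals and submodules are closed. Numbered references to [CK4] follow its arXiv version.

## 1. Preliminaries on Lie superalgebras

Let $\mathcal O(m,n)$ be the superalgebra of formal power series in $m$ even and $n$ odd coordinates, and let $W(m,n)$ be its Lie superalgebra of continuous derivations. We write $\mathcal O_m$, $W_m$, $S_m$ when $n=0$. The divergence is
$$\operatorname{div}\Big(\sum P_i\partial_{x_i}+\sum Q_j\partial_{\xi_j}\Big)=\sum\partial_{x_i}P_i+\sum(-1)^{p(Q_j)}\partial_{\xi_j}Q_j .$$
We quote six known facts. None of them concerns rigidity.

**(F1)** [K1], [K3]. A simple linearly compact Lie superalgebra $S$ is one of the following:

* a finite-dimensional classical one (simple Lie algebras, $p(n)$ and $q(n)$ included);
* a member of one of the series $W,S,H,K,HO,SHO,KO,SKO$;
* one of the deformations $\tilde S$, $SHO^\sim$, $SKO^\sim$;
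* one of $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$.

We count $W(0,2)$ and $H(0,4)$ as classical. We omit $K(1,0)$, $H(2,0)$, $K(1,2)$, $KO(1,2)$, $HO(2,2)$, $SKO(2,3;0)$ and $SHO^\sim(2,2)$, each of which is isomorphic to one of $W_1$, $S_2$, $W(1,1)$, $S(2,1)$, $H(2,1)$.

Elements of the last six series are generating functions, taken modulo constants for $H$, $HO$, $SHO$. Their parity is reversed in the four *odd series* $HO$, $SHO$, $KO$, $SKO$. The contact coordinate is called $t$ in $K$, and $\tau$ in $KO$ and $SKO$. Every other coordinate has a conjugate. In the odd series the conjugate pairs are $x_i,\xi_i$, $1\le i\le n$. The series $SHO$ and $SKO$ are cut out by
$$\Delta=\sum\partial_{x_i}\partial_{\xi_i},\qquad \operatorname{div}_\beta=\Delta+(\mathcal E-n\beta)\partial_\tau ,$$
where $\mathcal E$ is the Euler operator in $x,\xi$.

We write $S'$ for the superalgebra given by the defining equations. It equals $S$ except in the following cases, where $S'=S\oplus\mathbb Fe$:

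* $S(1,n)$, with $e=\xi_1\cdots\xi_n\partial_x$;
* $H(0,n)$, $SHO(n,n)$ and $SKO(n,n+1;\frac{n-2}n)$, with $e=\xi_1\cdots\xi_n$;
* $SKO(n,n+1;1)$, with $e=\xi_1\cdots\xi_n\tau$.

**(F2)** [K1, Proposition 5.1.2], [CK1, Theorem 1.7 and Proposition 1.8], [CK2]. Up to an automorphism, a $\mathbb Z$-grading of $S$ comes from the standard maximal torus of $Der\,S$. For the series, this means that the coordinates are given degrees for which the defining forms are homogeneous.

The coordinates can be chosen so that all even derivations of positive degree lie in $S'$. Only $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;1)$ require a choice. They have an outer $sl_2$ containing $e$, and its Weyl reflection makes $\deg e\ge0$.

A deformation has the weights of the undeformed superalgebra, and the product of all its odd coordinates has degree 0.

**(F3)** [ChK], [CCK], [CK1]. The even part of an exceptional $S$ has the following quotient $\bar S$. The kernel is zero except for $E(3,8)$, where it consists of the closed 2-forms.

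| $S$ | $\bar S$ | $\mathfrak a$ | $\mathfrak a$-modules in $S_{\bar1}$ |
|---|---|---|---|
| $E(5,10)$ | $S_5$ | $0$ | trivial |
| $E(4,4)$ | $W_4$ | $0$ | trivial |
| $E(3,6)$, $E(3,8)$ | $W_3\ltimes\mathfrak a\otimes\mathcal O_3$ | $sl_2$ | $\mathbb F^2$ |
| $E(1,6)$ | $W_1\ltimes\mathfrak a\otimes\mathcal O_1$ | $sl_4$ | $\Lambda^2\mathbb F^4$, $S^2\mathbb F^4$ |

A grading is given by degrees of the even coordinates and a diagonal element $\zeta\in\mathfrak a$. As a graded space, $S_{\bar1}$ consists of differential forms with values in the listed modules, twisted by the power $-\frac12$ of the volume form.

**(F4)** [ChK], [CK1, Remarks 2.37 and 4.15]. The superalgebras $SHO(3,3)$ and $SKO(2,3;1)$ have even part $\mathfrak v$ and odd part $U\oplus U$, as follows.

| $S$ | $\mathfrak v$ | $U$ | $[(\phi,0),(0,\psi)]$ |
|---|---|---|---|
| $SHO(3,3)$ | $S_3$ | $\mathcal O_3/\mathbb F1$ | $d\phi\wedge d\psi$ |
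| $SKO(2,3;1)$ | $W_2$ | $\mathcal O_2$, with $X$ acting as $X-\frac12\operatorname{div}X$ | $\phi\,d\psi-\psi\,d\phi$ |

Forms are identified with vector fields through the volume form, and each copy of $U$ is abelian. The derivation $e$ kills $\mathfrak v$ and sends $(\phi,\psi)$ to $(0,\phi)$.

**(F5)** [CK1, Theorem 1.4]. Let $L$ be an artinian linearly compact Lie superalgebra with no non-zero abelian ideal and with a unique minimal ideal $I$. Then $I=S\hat\otimes\mathcal O(m,n)$ with $S$ simple, and $L\subset Der\,S\,\hat\otimes\,\mathcal O(m,n)+W(m,n)$. The image of $L$ in $W(m,n)$ spans the tangent space at the origin.

**(F6)** [K2], [CK3, §5]. Let $W(J)=\prod_{k\ge-1}Hom(S^{k+1}J,J)$ be the Lie superalgebra of formal vector fields on $J$. A commutative product is an even element $\mu$ of degree 1, with $L_a=[\mu,a]$. It is Jordan if and only if the subalgebra generated by $J$ and $\mu$ vanishes in degree 2.

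## 2. Examples of commutative rigid superalgebras

Each example is specified by a simple graded Lie superalgebra $S=\prod_{j\ge-1}S_j$ and an even derivation $\mu$ of degree 1. The superalgebra is
$$J=S_{-1},\qquad a\circ b=[[\mu,a],b].\tag{2.1}$$
We keep the names of [CK4] where it attaches an algebra to the same graded Lie superalgebra. Our $JS_{1,8}$ is its $JS^1_{1,8}$.

**Example 2.1.** Take $S(2,0)$ with both coordinates $y_1,y_2$ of degree 1, and $\mu=y_1^2\partial_{y_2}+y_2^2\partial_{y_1}$. This gives $JS_{0,2}$.

**Example 2.2.** Let $\mathfrak v$ be $S(2,0)$ or $W(2,0)$ in coordinates $y,x$, or $S(3,0)$ in coordinates $y,x,z$. Put $\deg y=1$ and $\deg x=\deg z=0$.

The pair $S=S(2,0)$, $\mu=y\partial_x$ gives $JS_{1,1}$.

In (F4), for $\phi$ independent of $y$, give $(y^k\phi,0)$ degree $k-1$ and $(0,y^k\phi)$ degree $k$. Then $\mu=y\partial_x+e$ gives $JSKO_{1,2}$ and $JSHO_{2,2}$.

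**Example 2.3.** Let $y_1,y_2$ be odd coordinates of degree 1. Let the remaining coordinates, odd $\theta_i$ and possibly one even $x$, have degree 0.

The pair $S=W(0,3)$, $\mu=y_1\partial_1+\theta_1y_1y_2\partial_{y_1}$ gives $JW_{0,4}$.

For vector fields $D_1,D_2$ in the coordinates of degree 0, there is a unique divergence-free field
$$\mu(D_1,D_2)=y_1D_1+y_2D_2+y_1y_2(t_1\partial_{y_1}+t_2\partial_{y_2}).$$
Five more superalgebras are obtained in this way.

| $J$ | $S$ | $D_1$ | $D_2$ |
|---|---|---|---|
| $JS_{0,8}$ | $S(0,4)$ | $(1+\theta_1\theta_2)\partial_1$ | $(1+\theta_1\theta_2)\partial_2$ |
| $JS_{0,16}$ | $S(0,5)$ | $\partial_1+\theta_1\theta_3\partial_3$ | $\partial_2+\theta_1\theta_2\partial_3$ |
| $JS_{1,4}$ | $S(1,3)$ | $\partial_1$ | $\theta_1\partial_x$ |
| $JS_{1,8}$ | $S(1,4)$ | $\partial_1+\theta_1\partial_x$ | $\partial_2+\theta_2\partial_x$ |
| $JS'_{1,8}$ | $S(1,4)$ | $\partial_1+\theta_1\theta_2\partial_2$ | $x\partial_2+\theta_1\partial_x$ |

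**Example 2.4.** In $H(0,6)$ give $\theta_1,\theta_2,\theta_3$ degree 0 and their conjugates $\eta_i$ degree 1. Identify $\eta_i$ with $\partial_i$. Then the degree 0 component is $W(0,3)$, and the degree 1 component is the space of bivectors. Take $\mu=D_1D_2$, with $D_1,D_2$ as for $JS_{0,16}$. This gives $JH_{0,7}$, with the product (0.1).

## 3. Generalized TKK construction

From now on $S_j$ denotes the component of degree $j$ of $S$. Let $E$ be the grading derivation, and put $\hat S_0=S_0+\mathbb FE$.

**Definition 3.1.** A pair $(S,\mu)$ as in Section 2 is *admissible* if:

* (R) $[\hat S_0,\mu]=S_1+\mathbb F\mu$;
* (G) $[\mu,S_{-1}]$ generates $S_0$;
* (N) $[S_1,S_1+\mathbb F\mu]\ne0$.

**Proposition 3.2.** *The superalgebras (2.1) attached to admissible pairs are exactly the simple linearly compact commutative rigid superalgebras which are not Jordan.*

**Proof.** Let $J$ be such a superalgebra, and let $\mathfrak g\subset W(J)$ be generated by $J$ and $\mu$. Then $\mathfrak g_0=Str(J)$ and $\mathfrak g_1=[\mathfrak g_0,\mu]+\mathbb F\mu$. For $k\geq2$, the component $\mathfrak g_k$ is a continuous image of $\mathfrak g_1\hat\otimes\mathfrak g_{k-1}$. Hence $L=\mathfrak g+\mathbb FE$ is linearly compact.

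A non-zero ideal of $L$ is graded. It therefore meets $J$, and by simplicity it contains $J$. It then contains $\mathfrak g_0$, $[\mathfrak g_0,\mu]$ and, since $[\mu,\mu]=0$, every $\mathfrak g_k$ with $k\ge2$. So $L$ has a smallest non-zero ideal $I$, this ideal is not abelian, and $L=I+\mathbb F\mu+\mathbb FE$.

By (F5), $I=S\hat\otimes\mathcal O(m,n)$. The automorphisms $t^E$ preserve the unique maximal ideal of $I$, so the image of $E$ in $W(m,n)$ vanishes at the origin. The even element $\mu$ must therefore span the tangent space, and $(m,n)$ is $(0,0)$ or $(1,0)$.

In the second case choose $x$ so that $\mu$ maps to $\partial_x$. Then $E$ maps to $-x\partial_x$, and multiplication by $x$ is an injective operator of degree $-1$ on $I$. This is impossible in depth one. Hence $I=S$, and $(S,\mu)$ is admissible by (F6).

Conversely, let $(S,\mu)$ be admissible. By the Poincaré–Birkhoff–Witt theorem, an $S_0$-submodule $M\subset S_k$ commuting with $S_{-1}$ generates an ideal contained in $M+\prod_{j>k}S_j$. Since $S$ is simple, $S_{-1}$ is irreducible and $S+\mathbb F\mu$ embeds in $W(S_{-1})$. Now (G) gives $Str(J)=S_0$ and simplicity, (R) gives rigidity, and (N) shows that $J$ is not Jordan. $\square$

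Let $b$ be the number of even coordinates of degree 0. The *principal grading* gives every coordinate degree 1, except $t$ and $\tau$, which get degree 2. If a subspace $U$ is homogeneous for it, let $U_{\le N}$ be its part of principal degree at most $N$. Its *size* is
$$|U|=\limsup_N\ \dim U_{\le N}\Big/\tbinom{N+b}{b}.$$
For $b=0$ this is the dimension. For a free $\mathcal O_b$-module it is the rank. We have $|\hat S_0|\le|S_0|+1$, and $|\hat S_0|=|S_0|$ if $b>0$ or $E\in S$.

**Lemma 3.3.** *Let $(S,\mu)$ be admissible.*

*(a) If $J_{\bar1}\ne0$, then $J_{\bar1}\circ J_{\bar1}\ne0$.*

*(b) If $K\subset S_0$ is a homogeneous subspace of parity $p$ commuting with $\mu$, then $|S_{1,p}|\le|\hat S_{0,p}|-|K|$. With $K=0$, the same holds in a graded quotient of $S_{\bar0}$ on which $\mu$ acts.*

**Proof.** (a) Otherwise $J_{\bar1}$ is a non-zero ideal with zero square.

(b) The operator $\operatorname{ad}\mu$ lowers the principal degree by at most a constant $k$. By (R), it maps $\hat S_0$ modulo degrees above $N+k$ onto $S_1+\mathbb F\mu$ modulo degrees above $N$. It kills the image of $K$. Let $N\to\infty$. $\square$

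For the series $W$, $S$, $H$, let $G$ be the group of degree-preserving changes of coordinates which preserve $S$. It is a projective limit of algebraic groups. Its Lie algebra $\mathfrak k$ consists of the even elements of $\hat S_0$ vanishing at the origin, and has codimension $b$ in $\hat S_{0,\bar0}$. Conjugate elements $\mu$ give isomorphic superalgebras.

**Lemma 3.4.** *Let $Y$ be $S_{1,\bar0}$, or a $G$-stable irreducible hypersurface in it defined by finitely many Taylor coefficients. The elements $\mu\in Y$ with $\operatorname{codim}[\mathfrak k,\mu]\le\operatorname{codim}Y$ form at most one $G$-orbit. In particular, if $b=0$, all $\mu\in S_{1,\bar0}$ satisfying (R) are conjugate.*

**Proof.** Let $\mu,\mu'$ be two such elements. For large $N$, the orbits of their $N$-jets are open in the irreducible variety of $N$-jets of $Y$, so they coincide. The sets $T_N$ of elements of $G$ carrying one jet to the other form a decreasing sequence of cosets. Their images in each algebraic quotient of $G$ are closed, and hence stabilize. By the Mittag-Leffler argument, $\bigcap T_N\neq\emptyset$. $\square$

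## 4. Classification of admissible gradings

When all coordinates have degree 0 or 1, we call them *base* and *fibre* coordinates respectively. We use the following notation:

* $\mathcal O$ is the algebra of functions of the base coordinates, and $\mathfrak m$ is its maximal ideal;
* $d$ and $r$ are the numbers of base and fibre coordinates;
* $h$ is the number of even fibre coordinates;
* $s=\binom r2+h$ is the number of quadratic monomials in the fibre coordinates.

A vector field of degree 0 restricts to a derivation of $\mathcal O$, called its *anchor*.

**Proposition 4.1.** *For an admissible pair, one of the following holds.*

1. *$S$ is $S(2,0)$, graded as in Example 2.1.*
2. *$S$ is $W(2,0)$ or $S(2,0)$, graded as in Example 2.2, and $\mu=yD+y^2q\partial_y$ with $D(0)\ne0$.*
3. *$S$ is $SHO(3,3)$ or $SKO(2,3;1)$, graded as in Example 2.2, and $\mu\notin S$.*
4. *There are two fibre coordinates, both odd. Either $S$ is of type $W$ with base of dimension $0|1$, or it is of type $S$ with base of dimension $0|2$, $0|3$, $1|1$ or $1|2$.*
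5. *$S$ is $H(0,6)$, graded as in Example 2.4.*

**Proof.** By (N), $S_2\ne0$. Even coordinates have non-negative degree, because the depth is finite.

**Step 1: classical superalgebras.** Except for $p(n)$, the set of weights is stable under change of sign, so $S_2=0$.

In $p(n)=S^2V\oplus sl(V)\oplus\Lambda^2V^*$ the degrees are $a_i+a_j$, $a_i-a_j$ and, for $i\neq j$, $-a_i-a_j$. After renumbering we have $2a_1\ge2$ and $a_1\pm a_j\le1$ for $j>1$. So $a_1=1$ and $a_j=0$. Then $J_{\bar1}$ is non-zero and lies in the abelian $\mu$-stable subspace $\Lambda^2V^*$. This contradicts Lemma 3.3(a).

**Step 2: the series $W$, $S$, $\tilde S$.** The fields $\partial_{z_i}$ and $z_i\partial_{z_j}$ show that the degrees of the coordinates are at most 1 and differ by at most 1.

Suppose one degree is negative. Then none is positive, and $S_2\ne0$ forces some $\deg z_1\le-2$. All coordinates then have negative degree, so they are odd and there are at least three. If $\deg z_2\le\deg z_3$, the field $z_1z_2\partial_{z_3}$ has degree at most $-2$, a contradiction. So all degrees are 0 or 1. This excludes $\tilde S$ by (F2).

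The anchor maps $S_0$ onto $Der\,\mathcal O$. Write $\mu=\sum y_iD_i+\cdots$, where the dots stand for terms in the $\partial_{y_j}$. By (G),
$$\sum\mathcal OD_i\ \text{ generates }\ Der\,\mathcal O.\tag{4.1}$$

If $r=1$, the fibre coordinate is even, since $S_2\ne0$. Then $\mathcal OD_1$ is a subalgebra, so it equals $Der\,\mathcal O$. Either $\dim J=1$ and $J$ is Jordan, or we are in case 2.

Let $r\ge2$. For type $W$, the components $S_0$ and $S_1$ are free $\mathcal O$-modules of ranks
$$r_0=r^2+d,\qquad r_1=r(s+d).$$
For type $S$, the divergence maps fields of degree 0 onto $\mathcal O$, and fields of degree 1 into a free module of rank $r$. We therefore put $r_0=r^2+d-1$ and $r_1=r(s+d-1)$.

Lemma 3.3(b) gives $r_1\le r_0$, except for type $S$ with $b=0$. In that case, allowing for $E$ and $e$, it gives $2^d(r_1-r_0)\le2$. The solutions $(r,h,d)$ are
$$W:\ (2,0,\le2),\ (2,1,0),\ (3,0,0);$$
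$$S:\ (2,0,\le3),\ (2,1,\le1),\ (2,2,0),\ (3,0,\le1),\ (3,1,0).$$
If $h=0$, the base has an odd coordinate, since otherwise there is no even $\mu$. As $S(1,1)$ is not simple, it remains to exclude the following.

*(i) $W(1,1)$ and $S(2,1)$, with $r=2$, $h=1$.* There is a single odd coordinate $\xi$, and $\mu$ commutes with $\xi\partial_\xi$. This field acts by $-1$ on $J_{\bar1}$ and by $0$ on $J_{\bar0}$. So $J_{\bar1}\circ J_{\bar1}=0$.

*(ii) $S(1,2)$, with $r=2$, $h=1$.* Here $\deg e=0$ and $E\in S$. Thus $\dim\hat S_0=7$, while $\dim S_1\ge8$.

*(iii) $S(1,2)$, with $r=3$.* The module $S_{1,\bar0}\cong\mathbb F\oplus sl_2$ is a direct summand of $S'_{1,\bar0}$. On it $\hat S_{0,\bar0}$ acts through the scalars and $\operatorname{ad}sl_2$. Orbits have dimension at most 3, so (R) fails.

*(iv) $h=0$, $r_0=r_1$, and exactly one odd base coordinate $\theta$.* These are type $W$ with base $1|1$, type $S$ with base $2|1$, and type $S$ with $r=3$. Write $\mu=\ell\partial_\theta+\theta Y$, where $\ell$ is linear in the $y_i$ and neither $\ell$ nor $Y$ involves $\theta$ or $\partial_\theta$. By (4.1), a linear change of the $y_i$ makes $\ell=y_1$. Then $K=\mathcal O_b\,\theta y_1\partial_{y_2}$ commutes with $\mu$. Since $|S_{0,\bar1}|=r_0=r_1\le|S_{1,\bar1}|$, this contradicts Lemma 3.3(b).

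*(v) Type $W$ with base $0|2$.* Both $\hat S_{0,\bar0}$ and $S_{1,\bar0}$ have dimension 12. So $\mu$ has an open orbit and zero even centralizer. The open orbit contains an element with $D_1(0),D_2(0)$ independent, and hence one of the form
$$y_1\partial_1+y_2\partial_2+y_1y_2\sum T_{ij}\theta_i\partial_{y_j}.$$
The diagonal $sl_2$ kills $y_1\partial_1+y_2\partial_2$ and acts on the matrix $T$ by commutators. So the centralizer is non-zero.

*(vi) Type $S$ with $r=2$, $h=0$ and base $0|1$.* We may take $\mu=y_1\partial_1$. No coefficient of $\mu$ or of an element of $J$ involves $y_2$. So $y_2\partial_{y_1}$ is not generated.

**Step 3: the series $H$ and $K$.** In this step and the next, let $c$ be the sum of the degrees of two conjugate coordinates. It is also the degree of $t$ or $\tau$. A function $f$ is an element of degree $\deg f-c$. Linear functions and constants show that every coordinate has degree at most 1, so $c\le2$.

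If $c<0$, then $S=H(0,n)$ with $n\ge5$, and $c$ is even when $n$ is odd. Multiply together all coordinates but one of largest degree. The resulting element has degree at most $(n-3)c/2<-1$, which is impossible.

If $c=0$, the even coordinates have degree 0, and at most one odd coordinate has degree $-1$. So at most one odd coordinate has degree 1, and $S_2=0$.

If $c=2$, then $S=H(m,n)$ with all degrees equal to 1, and $m>0$ because $\mu$ is even. Lemma 3.3(b) for the even part reads
$$\tbinom{m+2}3+m\tbinom n2\le\tbinom{m+1}2+\tbinom n2+1 .$$
This leaves only $H(2,1)$. There $\dim J_{\bar1}=1$, so $J_{\bar1}\circ J_{\bar1}=0$.

If $c=1$, then $S_0$ and $S_1$ are free $\mathcal O$-modules of ranks $r$ and $s$. For $h\ge1$ we get $s\le r$, so $h=1$ and $r\le2$. This leaves only $H(2,2)$. There $\mu$ commutes with the product of the two odd coordinates, and the argument of (i) applies. For $h=0$ we have $S=H(0,2r)$ with $r\ge3$, and $2^r(s-r)\le1$ gives case 5.

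**Step 4: the odd series.** Put $a_i=\deg x_i$. For $i\neq j$, the element $\xi_i\xi_j\in S$ has degree $c-a_i-a_j\ge-1$.

If $c<0$, then $c=-1$ and all $a_i$ vanish, so $S_2=0$.

If $c=0$, we may assume that $a_n=1$ and the other $a_i$ vanish. Let $\mathcal A$ be the algebra of functions not involving $x_n,\xi_n$. Then $J\subset\xi_n\mathcal A$, and $\mu=x_nf+x_n^2\xi_ng$ with $f,g\in\mathcal A$ and $f$ odd. Hence
$$[\mu,J]\subset f\mathcal A+x_n\xi_n\mathcal A .$$
The right-hand side is a subalgebra, because $\{f,f\}=0$. It does not contain $x_1\in S_0$, even modulo constants. So (G) fails.

Let $c\ge1$. If $h=0$, there is no even $\mu$. Let $\bar S$ be the quotient of $S_{\bar0}$ by the functions of order at least 3 in the odd coordinates. It is $W(n,0)$ for $HO$, $S(n,0)$ with $n\ge3$ for $SHO$, and $W(n,0)\ltimes\mathcal O_n$ for $KO$. For $SKO$ it is the kernel of the surjection $\operatorname{div}_\beta:W(n,0)\oplus\mathcal O_n\to\mathcal O_n$, so it has the graded sizes of $W(n,0)$. The formulas of Step 2 with $r=h$, together with Lemma 3.3(b), give $h=1$. Thus $c=1$, $b=n-1>0$ and $|\bar S_0|=|\bar S_1|$.

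Now $\theta=\xi_1$ is the only odd base coordinate. We have $S_{0,\bar0}=\bar S_0$ and $S'_{1,\bar0}=\bar S_1\oplus C$, where $C$ consists of the elements of $S'$ equal to $\theta$ times a quadratic form in the odd fibre coordinates. Lemma 3.3(b) gives $|C|=0$.

On the other hand, $J_{\bar1}$ consists of functions of $x_2,\dots,x_n$, and a bracket with such a function removes one odd fibre coordinate. By Lemma 3.3(a), the component of $\mu$ in $C$ is non-zero.

* For $HO$ and $KO$, $C$ is a non-zero free $\mathcal O_b$-module, so $|C|>0$.
* For $SHO$ with $n\ge4$, $C$ contains $\Delta(f\theta\xi_2\xi_3\xi_4)$ for all $f\in\mathcal O_b$, so $|C|>0$.
* For $SKO$ with $n\ge3$, we have $\operatorname{div}_\beta\operatorname{div}_{\beta+2/n}=0$. So $C$ contains all $\operatorname{div}_{\beta+2/n}(f\theta\xi_2\xi_3\tau)$, and again $|C|>0$.
* For $SHO(3,3)$, $C=\mathbb Fe$.
* For $SKO(2,3;\beta)$, the equation $\operatorname{div}_\beta(f\theta\xi_2\tau)=0$ means $f'=0$ and $(1-\beta)f=0$. So $\beta=1$ and $C=\mathbb Fe$.

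This is case 3.

For a deformation, the odd coordinates have degrees of one sign and sum zero, so all these degrees vanish. A non-trivial grading then forces $S=SHO^\sim(n,n)$ and $h=n$. The quotient $\bar S=S(n,0)$ excludes this.

**Step 5: exceptional superalgebras.** The formulas of Step 2, applied to the algebra of vector fields in (F3), give $h\le1$.

If $h=1$, the half-density twist would make the degrees on $S_{\bar1}$ non-integral unless $\zeta\ne0$. So $\mathfrak a=\mathfrak a_{-1}\oplus\mathfrak a_0\oplus\mathfrak a_1$ with $\mathfrak a_1\neq0$. Then $|\bar S_1|-|\bar S_0|=\dim\mathfrak a_1>0$, while $E$ is inner. This contradicts Lemma 3.3(b).

If $h=0$, the degrees are the eigenvalues of $\zeta$. For $sl_2$ they are symmetric about zero. For $sl_4$, depth one and integrality on $\Lambda^2\mathbb F^4$ force $\zeta=\frac12\operatorname{diag}(1,1,-1,-1)$, up to order. In both cases $S_2=0$. $\square$

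## 5. Classification of admissible products

Condition (N) holds in all the examples of Section 2. Indeed, the brackets
$$[y_1^2\partial_{y_2},y_2^2\partial_{y_1}],\quad [y\partial_x,\,2xy\partial_x-y^2\partial_y],\quad [y_1\partial_1,\,y_2\theta_1\partial_1+y_1y_2\partial_{y_1}],\quad \{\eta_1\eta_2,\theta_1\eta_1\eta_3\}$$
are non-zero. We therefore discuss only (R) and (G).

**Lemma 5.1.** *Let $\mathfrak v$ be as in Example 2.2, and let $V=yD+y^2q\partial_y\in\mathfrak v_1$.*

*(a) If $D(0)\ne0$, then $V$ is conjugate to $y\partial_x$, and $[\mathfrak v_0,V]=\mathfrak v_1$.*

*(b) If $D(0)=0$ and $\mathfrak v\ne S(2,0)$, then $[\mathfrak v_0,V]\ne\mathfrak v_1$.*

**Proof.** (a) Replace $y$ by $wy$, where $w$ is a unit with $Dw+qw=0$, and then straighten the new $D$. This gives $V=y\partial_x$. In the divergence-free cases the density of the volume form is now independent of $x$. We make it 1 by changing $z$, or by scaling $x$ and $y$ together.

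For a field $X$ on the base,
$$[y\partial_x,\,X+\phi y\partial_y]=y\big([\partial_x,X]-\phi\partial_x\big)+y^2\phi_x\partial_y .$$
Here $\phi$ is arbitrary for $W(2,0)$ and equals $-\operatorname{div}X$ otherwise. Surjectivity follows by integrating in $x$.

(b) For $W(2,0)$ let $D=a\partial_x$. Bracketing with $w\partial_x+\phi y\partial_y$ gives
$$\delta a=\phi a+wa'-aw',\qquad \delta q=wq'+\phi q-a\phi' .$$
The three numbers $\delta a(0)$, $\delta a'(0)$, $\delta q(0)$ depend only on $w(0)$ and $\phi(0)$.

For $S(3,0)$ we have $\delta D=[X,D]-(\operatorname{div}X)D$. This induces an endomorphism of the space of 1-jets. It kills a non-zero traceless linear field commuting with the linear part of $D$, so it is not onto. $\square$

**Proposition 5.2.** *Cases 1–3 of Proposition 4.1 give exactly the superalgebras of Examples 2.1 and 2.2.*

**Proof.** In case 1, $S_1$ is the space of binary cubics, and $\mu$ of Example 2.1 has distinct roots. So (R) holds. The fields $y_1\partial_{y_2}$, $y_2\partial_{y_1}$ give (G), and Lemma 3.4 gives uniqueness.

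In case 2, Lemma 5.1 gives $\mu=y\partial_x$. Since $S_{-1}$ is the same for $W(2,0)$ and $S(2,0)$, we get $JS_{1,1}$. In $S(2,0)$, condition (R) holds by the lemma, and the elements $L_{f\partial_y}=f_xy\partial_y-f\partial_x$ fill $S_0$.

In case 3, rescale so that $\mu=V+e$ with $V\in\mathfrak v_1$. The even part of (R) says that $[\mathfrak v_0,V]=\mathfrak v_1$. Changes of coordinates act on $S$ and commute with $e$, so by Lemma 5.1 we may take $V=y\partial_x$. The odd part of (R) follows from
$$[\mu,(y\phi,\psi)]=\big(y^2\phi_x,\ y(\psi_x+\phi)\big).$$

For (G), we have the elements $L_{f\partial_y}$ and $L_{(\phi,0)}=(y\phi_x,\phi)$. Let $B_\phi=[L_{(\phi,0)},L_{(x,0)}]$.

In $SHO(3,3)$, the coefficient of $\partial_z$ in $B_\phi$ is $\pm2\phi_x$. So $\mathfrak v_0$ is generated. Applying $\mathfrak v_0$ to $L_{(z,0)}=(0,z)$ gives all $(0,\psi)$, and then we also have all $(y\phi_x,0)$.

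In $SKO(2,3;1)$, $\operatorname{div}B_\phi=\pm4\phi_x$, so again $\mathfrak v_0$ is generated. Its element $y\partial_y$ separates the two components of $(y\phi_x,\phi)$. $\square$

We turn to case 4. Put $M_{ij}=y_i\partial_{y_j}$. A field of degree 0 has the form $X+\sum A_{ij}M_{ij}$, with anchor $X$ and *matrix part* $A$. These fields form the Lie superalgebra $\mathfrak d=Der\,\mathcal O\ltimes gl_2(\mathcal O)$.

**Lemma 5.3.** *Let $\mathfrak s\subset\mathfrak d$ be a subalgebra mapping onto $Der\,\mathcal O$. Let $\mathfrak s'$ consist of its elements with anchor in $\mathfrak m^2Der\,\mathcal O$. Suppose that:*

*(a) the values $A(0)$ on $\mathfrak s'$ generate a Lie algebra containing $sl_2$;*

*(b) some element of $\mathfrak s'$ has $A(0)=0$ and an off-diagonal entry outside $\mathfrak m^2$.*

*Then $sl_2(\mathcal O)\subset\mathfrak s$.*

**Proof.** The kernel of $A\mapsto A(0)$ on $\mathfrak s'$ is pronilpotent, so by Levi's theorem $sl_2$ lifts to $\mathfrak s'$. The lift has zero anchor, since $\mathfrak m^2Der\,\mathcal O$ is pronilpotent. By Malcev's theorem it becomes the constant $sl_2$ after conjugation by a matrix congruent to 1 modulo $\mathfrak m$. This conjugation preserves (b).

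Under this $sl_2$, the algebra $\mathfrak s$ splits into its invariants and a subspace $N\otimes sl_2$, with $N\subset\mathcal O$. The invariants map onto $Der\,\mathcal O$, so $N$ is stable under all derivations. By (b), $N$ contains a non-constant function. The images of this function under derivations generate a non-zero stable ideal inside $N$. Hence $N=\mathcal O$. $\square$

**Lemma 5.4.** *Condition (G) holds for the five pairs in the table of Example 2.3.*

**Proof.** The Lie superalgebra generated by $\mathcal OD_1+\mathcal OD_2$ is an $\mathcal O$-module. In each case the brackets of at most three $D_i$ span the tangent space at the origin. By Nakayama's lemma, the anchors generate $Der\,\mathcal O$. We check (a) and (b) of Lemma 5.3, using
$$L_{f\partial_{y_i}}=\mu(f)\partial_{y_i}+fL_{\partial_{y_i}},$$
where $L_{\partial_{y_i}}$ has anchor $-D_i$.

Suppose $D_i(0)=\partial_i$. The leading term of $L_{\theta_j\partial_{y_i}}$ is $M_{ji}-\theta_j\partial_i$. These terms and their commutators include both elements
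$$(M_{11}-M_{22})\pm(\theta_1\partial_1-\theta_2\partial_2).$$
So they generate $M_{11}-M_{22}$, and then $M_{12}$ and $M_{21}$. This gives (a).

For $JS_{1,4}$ and $JS'_{1,8}$ we have $\mu(\theta_1)=y_1$ and $\mu(x)=y_2\theta_1$. Also $D_2$ and $D_1^2$ vanish at the origin. Put $L=L_{\partial_{y_1}}$. Then the elements
$$L_{\theta_1\partial_{y_2}}\qquad\text{and}\qquad[L,L_{x\partial_{y_1}}]=x[L,L]+[L,y_2\theta_1\partial_{y_1}]$$
lie in $\mathfrak s'$, with values $M_{12}$ and $\pm M_{21}$. This gives (a).

For (b), take $L_{f\partial_{y_2}}$, with $f=\theta_1\theta_2$ in the first situation and $f=\theta_1x$ in the second. $\square$

For type $S$, the component $S_0$ is given by $\operatorname{tr}A=\operatorname{div}X$, and $S_1$ is the space of pairs $(D_1,D_2)$. Up to a sign depending on the parity, the action is
$$\delta D_i=[X,D_i]+\sum_jA_{ij}D_j .\tag{5.1}$$

Suppose that $D_i=u\nabla_i$, where $u$ is an even unit and $\nabla_i=\partial_i+P_i\partial_z$. Here $z$ is the third base coordinate, and $P_i=0$ if there is none. Put $\sigma=(-1)^{p(X)}$ and $F_j=X\theta_j$. The traceless part of $A$ adjusts the traceless part of the matrix $(\delta D_i(\theta_j))$ bijectively. It does not affect the remaining components:
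$$\begin{aligned}
Q_i&:=u^{-1}\Big(\delta D_i(z)-\sum_j\delta D_i(\theta_j)P_j\Big)=XP_i-\sigma\nabla_i(Xz)+\sigma\sum_j\nabla_i(F_j)P_j,\\
T&:=u^{-1}\sum_i\delta D_i(\theta_i)=\operatorname{tr}A-\sigma(\nabla_1F_1+\nabla_2F_2)+2u^{-1}X(u).
\end{aligned}\tag{5.2}$$
So (5.1) is onto, or one-to-one, exactly when $X\mapsto(Q_1,Q_2,T)$ is. The element $\mu$ itself corresponds to $(0,0,2)$. Below, $\Theta$ denotes the product of all the $\theta_i$.

**Lemma 5.5.** *Let $D_1,D_2$ be as in (0.1), and let $\lambda\in\{0,1\}$. If $\delta D_1=\delta D_2=0$ and $\operatorname{tr}A=\lambda\operatorname{div}X$, then $X=0$ and $A=0$.*

**Proof.** Here $z=\theta_3$, $P_1=\theta_1\theta_3$, $P_2=\theta_1\theta_2$ and $u=1$. Put $F_3=X\theta_3$. Then
$$-\sigma T=(1+\lambda)(\partial_1F_1+\partial_2F_2)+\lambda\partial_3F_3+P_1\partial_3F_1+P_2\partial_3F_2 .$$

Let $X$ be even, with $F_i=\sum m_{ij}\theta_j+n_i\Theta$. The constant terms of $Q_1,Q_2$ give $m_{31}=m_{32}=0$. Then
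$$\begin{aligned}
Q_1&=m_{21}\theta_1\theta_2+2m_{11}\theta_1\theta_3+(m_{12}-n_3)\theta_2\theta_3,\\
Q_2&=(m_{11}+2m_{22}-m_{33})\theta_1\theta_2+(m_{23}+m_{12}+n_3)\theta_1\theta_3-m_{13}\theta_2\theta_3,\\
-T&=(1+\lambda)(m_{11}+m_{22})+\lambda m_{33}+(m_{23}+\lambda n_3)\theta_1\theta_2\\
&\qquad+\big(m_{13}-(1+\lambda)n_2\big)\theta_1\theta_3+(1+\lambda)n_1\theta_2\theta_3 .
\end{aligned}$$
Elimination leaves $(1+3\lambda)m_{22}=0$ and $(\lambda-2)n_3=0$. So $X=0$.

Let $X$ be odd, and put $f_i=F_i(0)$. The linear terms of $Q_1$ and $Q_2$ are
$$f_1\theta_3-f_3\theta_1+\partial_1F_3,\qquad f_1\theta_2-f_2\theta_1+\partial_2F_3 .$$
They force $f_1=f_2=0$ and $F_3=0$. The linear term of $T$ then gives
$$F_1=\theta_3(k_1\theta_1+k_2\theta_2),\qquad F_2=\theta_3(k_3\theta_1-k_1\theta_2).$$
Now $Q_1=k_3\Theta$, $Q_2=-k_1\Theta$ and $T=-k_2\Theta$. So again $X=0$. In both cases $A=0$ follows from (5.1). $\square$

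**Proposition 5.6.** *Cases 4 and 5 of Proposition 4.1 give exactly the superalgebras of Examples 2.3 and 2.4.*

**Proof.** When $b=0$, uniqueness follows from Lemma 3.4, and only (R) and (G) need checking. For type $S$, (G) is Lemma 5.4.

**Type $W$, base $0|1$.** The four brackets $[M_{ij},\mu]$ form a basis of $S_{1,\bar0}$. The brackets of $\mu$ with $\partial_1$, $\theta_1M_{11}$, $\theta_1M_{21}$, $\theta_1M_{22}$ form a basis of $S_{1,\bar1}$. The left multiplications are spanned by
$$\partial_1-\theta_1M_{21},\qquad M_{12},\qquad \theta_1M_{11},\qquad M_{11}-\theta_1\partial_1 .$$
The first has square $-M_{21}$. We obtain in turn $sl_2$, $\theta_1gl_2$, $\partial_1$, $gl_2$ and $\theta_1\partial_1$, which together span $S_0$.

**Type $S$, base $0|2$.** Here $u=1+\Theta$ and $T=2\operatorname{div}X+2u^{-1}Xu$. The elements $\mu$, $\theta_1\partial_1$ and $\Theta\partial_i$ give $T=2$, $2\Theta-2$ and $2\partial_i\Theta$. So (R) holds.

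**Type $S$, base $0|3$.** We have $\dim S_0=\dim S_1=48$. So (R) follows from Lemma 5.5 with $\lambda=1$.

**The superalgebra $H(0,6)$.** We have $\dim S_0=\dim S_1=24$. A field $X$ kills $D_1D_2$ exactly when (5.1) vanishes for some traceless $A$. So (R) follows from Lemma 5.5 with $\lambda=0$.

By (0.1), $Str(J)$ contains $D_1$ and $D_2$. Their brackets give all $\theta_i\partial_3$, and then $[D_2,\theta_3\partial_3]=\theta_1\theta_2\partial_3$. The elements
$$[D_2,\theta_2\partial_3],\qquad L_{\theta_2\theta_3},\qquad L_{\theta_1\theta_3},\qquad L_\Theta$$
have leading terms $\partial_3$, $-\theta_3\partial_1$, $\theta_3\partial_2$ and $\theta_3\sum\theta_i\partial_i$. So the leading terms of $Str(J)$ include all constant and linear fields, and meet both irreducible $gl_3$-summands of the quadratic fields. These generate $W(0,3)$, which proves (G).

**Type $S$, base $1|1$.** Write $D_i=\alpha_i(x)\partial_1+\beta_i(x)\theta_1\partial_x$. For $X=f\partial_1+g\theta_1\partial_x$ we get $\delta D_i(x)=f\beta_i+g\alpha_i$. So (R) forces the matrix $(\alpha,\beta)$ to be invertible.

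The substitution $\theta_1\mapsto w\theta_1$, $y\mapsto By$ preserves the volume if $w\det B=1$. It replaces $(\alpha,\beta)$ by $(B^t)^{-1}(w\alpha,w^{-1}\beta)$. Taking $w^{-1}=\det(\alpha,\beta)$, we reach the identity matrix, which is $JS_{1,4}$.

For this pair, odd traceless $A$ give arbitrary $\delta D_i(\theta_1)$, and even traceless $A$ give arbitrary traceless $\delta(\alpha,\beta)$. The fields $X=w\theta_1\partial_1$ supply the trace. So (R) holds.

**Type $S$, base $1|2$, with $D_1(0)$ and $D_2(0)$ independent.** A unimodular change of the $y_i$ gives $D_i=u\nabla_i$, with $z=x$ and $P_i=\sum\beta_{ij}(x)\theta_j$. A substitution $x\mapsto x+g\Theta$ makes $\beta$ symmetric. Then $\beta(0)\ne0$ by (4.1). Linear changes of the $\theta_j$ act on $\beta$ by congruence, so we may assume
$$P_1=\theta_1,\qquad P_2=v(x)\theta_2 .$$
These changes of base coordinates lift to $G$ after rescaling the $y_i$.

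For even $X$, write $Xx=a+g\Theta$ and $F_i=\sum m_{ij}\theta_j$. Then
$$\begin{aligned}
Q_1&=(2m_{11}-a')\theta_1+(m_{12}+vm_{21}-g)\theta_2,\\
Q_2&=(m_{12}+vm_{21}+g)\theta_1+(av'-a'v+2vm_{22})\theta_2,\\
T&=a'-2m_{11}-2m_{22}+(g'-m_{12}'+vm_{21}')\Theta+2u^{-1}Xu .
\end{aligned}\tag{5.3}$$
For odd $X$, write $Xx=g_1\theta_1+g_2\theta_2$ and $F_i=f_i+h_i\Theta$. Then
$$\begin{aligned}
Q_1&=f_1+g_1+(2h_1+g_2'-vf_2')\Theta,\\
Q_2&=vf_2+g_2+(2vh_2+v'g_1-vg_1'+vf_1')\Theta,\\
T&=(f_1'+g_1'-2h_2)\theta_1+(2h_1+g_2'+vf_2')\theta_2+2u^{-1}Xu .
\end{aligned}\tag{5.4}$$

Suppose $v(0)=0$. In (5.4), the coefficient of $\theta_2$ in $u^{-1}Xu$ is a combination of $f_1$ and $g_2$. Evaluate the following at $x=0$:

* the constant terms of $Q_1$ and of $Q_2$;
* the $\Theta$-coefficient of $Q_2$;
* the $\Theta$-coefficient of $Q_1$ minus the $\theta_2$-coefficient of $T$.

These four numbers depend only on $f_1(0)$, $g_1(0)$ and $g_2(0)$. So (R) fails.

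Suppose $v(0)\ne0$, and prescribe the left-hand sides of (5.3). This determines $g$ and $m_{12}+vm_{21}$, and expresses $m_{11}$ and $m_{22}$ through $a$. Note that $Xu$ does not involve $m_{12}$ or $m_{21}$. There remain a first-order linear equation for $a$, with leading coefficient $-v$, and then one for $m_{21}$, with leading coefficient $2v$. They can be solved with $a(0)=0$. So $[\mathfrak k,\mu]=S_{1,\bar0}$.

By Lemma 3.4 we may therefore take $u=v=1$, which is $JS_{1,8}$. For this pair, eliminating $g_i$ and $h_i$ from (5.4) leaves the expressions $-2f_2'$ and $2f_1'$. So (R) holds.

**Type $S$, base $1|2$, with $D_1(0)$ and $D_2(0)$ dependent.** These pairs form a $G$-stable irreducible hypersurface, and $b=1$. By Lemma 3.4, it contains at most one orbit satisfying (R). It remains to check (R) for $JS'_{1,8}$. We use (5.1), with the same notation for $X$ as above.

For even $X$, put $A_{ij}=a_{ij}+b_{ij}\Theta$. Then $a_{22}=a'-m_{11}-m_{22}-a_{11}$ and $b_{22}=g'-b_{11}$, and
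$$\begin{aligned}
\delta D_1(x)&=a_{12}\theta_1-g\theta_2,\\
\delta D_1(\theta_1)&=a_{11}-m_{11}+(b_{11}-m_{12})\Theta,\\
\delta D_1(\theta_2)&=xa_{12}-m_{21}+(m_{11}+a_{11}+xb_{12})\Theta,\\
\delta D_2(x)&=(m_{11}-a'+xg+a_{22})\theta_1+m_{12}\theta_2,\\
\delta D_2(\theta_1)&=a_{21}-xm_{12}+(b_{21}-m_{12}')\Theta,\\
\delta D_2(\theta_2)&=a+x(a_{22}-m_{22})+(g-m_{22}'+a_{21}+xb_{22})\Theta .
\end{aligned}$$
Eight of the twelve coefficients determine $a_{12}$, $g$, $m_{12}$, $m_{21}$, $a_{21}$, $b_{21}$, $b_{11}$ and $a_{11}-m_{11}$. Up to known terms, the other four are
$$-m_{22}',\qquad -(m_{11}+m_{22}),\qquad 2m_{11}+xb_{12},\qquad (xa)'-2x(m_{11}+m_{22}).$$
The first two give $m_{22}$ and $m_{11}$ up to one constant. The third fixes that constant and $b_{12}$. The fourth gives $a$, because $f\mapsto(xf)'$ is bijective on $\mathbb F[[x]]$.

For odd $X$, put $A_{ij}=a_{ij}\theta_1+b_{ij}\theta_2$. Then $a_{22}=g_1'-h_2-a_{11}$ and $b_{22}=g_2'+h_1-b_{11}$, and
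$$\begin{aligned}
\delta D_1(x)&=g_1+(g_2-b_{12})\Theta,\\
\delta D_1(\theta_1)&=a_{11}\theta_1+(h_1+b_{11})\theta_2,\\
\delta D_1(\theta_2)&=(xa_{12}-f_2)\theta_1+(f_1+h_2+xb_{12})\theta_2,\\
\delta D_2(x)&=f_1+xg_2+b_{11}\Theta,\\
\delta D_2(\theta_1)&=(f_1'-xh_1+a_{21})\theta_1+b_{21}\theta_2,\\
\delta D_2(\theta_2)&=(g_1+f_2'-xh_2+xa_{22})\theta_1+(g_2+xb_{22})\theta_2 .
\end{aligned}$$
We solve in turn for
$$g_1,\ a_{11},\ b_{11},\ h_1,\ b_{21},\ g_2,\ b_{12},\ f_1,\ h_2,\ a_{12},\ f_2,\ a_{21}.$$
The only steps that are not algebraic prescribe $(xg_2)'$ and $(xa_{12})'$. So $\operatorname{ad}\mu:S_0\to S_1$ is bijective. $\square$

## 6. Proofs of Theorems 0.1 and 0.2

**Proof of Theorem 0.1.** By Propositions 3.2, 4.1, 5.2 and 5.6, the superalgebras in question are those of Section 2. It remains to tell them apart. The finite-dimensional ones have dimensions 2, 4, 7, 8 and 16.

For $JS_{1,1}$, $JSKO_{1,2}$ and $JSHO_{2,2}$, the even part of $Str(J)$ is $W_1$, $W_1\ltimes\mathcal O_1$ and $W_2$ respectively. None of these has a non-zero perfect proper ideal. For the other three, $Str(J)$ has the ideal $sl_2(\mathcal O)$, whose even part is such an ideal. The quotient by $sl_2(\mathcal O)$ is the only simple quotient. It is $W(1,1)$ for $JS_{1,4}$, and $W(1,2)$ for $JS_{1,8}$ and $JS'_{1,8}$.

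Finally, the annihilator of $\mu$ in $Str(J)$ contains $\partial_x$ for $JS_{1,8}$ and is zero for $JS'_{1,8}$. $\square$

**Remark 6.1.** The differences from [CK4] arise as follows.

* Theorem 8.3 there discards the gradings of $H(0,6)$ and $S(1,3)$ for failing (G). We have seen that they satisfy it.
* For $S(1,4)$, the proof of Theorem 8.8 there assumes that $D_1(0)$ and $D_2(0)$ are independent. This loses $JS'_{1,8}$.
* The entry $JW_{0,8}$ is attached to a grading of $W(0,4)$ which has no admissible $\mu$, by Step 2(v).
* The entry $JS^0_{1,8}$ is the case $u=1$, $v=x$ of (5.4). The proof of Lemma 5.4 applies to it, and $S_1$ is an irreducible $S_0$-module, so $R(J)=S_1$. Since (R) fails on the odd part, it is not rigid.

**Proof of Theorem 0.2.** Let $\mathcal O=\mathcal O_2$. The algebra $\mathfrak d=W_2\ltimes gl_2(\mathcal O)$ acts on $J=W_2$, with $W_2$ acting by $\operatorname{ad}$. Let $\mathcal M$ be the $\mathfrak d$-module of skew products $\nu$ such that
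$$\nu(X,fY)=f\nu(X,Y)+\rho(X)(f)\,Y$$
for some $\rho\in gl_2(\mathcal O)$. Those with $\rho=0$ are the products $\nu_\eta(X,Y)=\eta(Y)X-\eta(X)Y$, where $\eta$ is a 1-form. Our product is $\mu=[\,,]+\nu_\omega$.

*We show that $\mathfrak d\mu=\mathcal M$.* For $A\in gl_2(\mathcal O)$, the product $A\mu$ has $\rho=-A$. For $X\in W_2$, we have $X\mu=\nu_{\mathcal L_X\omega}$. With $X=a\partial_{x_1}+f(1+x_1^2)^{-1}\partial_{x_2}$,
$$\mathcal L_X\omega=\Big(f_{x_1}-\frac{2x_1f}{1+x_1^2}\Big)dx_1+(f_{x_2}+2x_1a)\,dx_2 .$$
Given a 1-form, choose $f(0,x_2)$ to match its $dx_2$-coefficient on $x_1=0$. Extend $f$ to match its $dx_1$-coefficient, and then solve for $a$. So every 1-form occurs.

*We show that $Str(J)=\mathfrak d$.* Write $L_X=\operatorname{ad}X+N_X$, where $N_X=\nu_\omega(X,\cdot)$ has trace $-\omega(X)$. Then $Str(J)$ contains the $\mathcal O$-linear operators
$$K(X,Y)=[L_X,L_Y]-L_{[X,Y]}=[\operatorname{ad}X,N_Y]+[N_X,N_Y]-\nu_{\mathcal L_Y\omega}(X,\cdot).$$
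Take $Y=\partial_{x_2}$, so that $N_Y(0)=\operatorname{diag}(-1,0)$. If $X$ is homogeneous of degree $k\ge1$, then modulo $\mathfrak m^k$ the operator $K(X,Y)$ is the commutator of $N_Y(0)$ with the Jacobian matrix of $X$. The cases $k=1$ and $k=2$ give (a) and (b) of Lemma 5.3. So $sl_2(\mathcal O)\subset Str(J)$.

Moreover $\operatorname{tr}K(X,Y)=-d\omega(X,Y)$. So $Str(J)$ contains the scalars $x_1\mathcal O$, and their brackets with $L_{\partial_{x_1}}$ give all of $\mathcal O$.

Hence $J$ is simple and rigid, with $R(J)=\mathcal M$. It is not a Lie algebra, since a Lie algebra has $R(J)=\mathbb F\mu$.

*We compare $J$ with the published list.* In [CK4, Remark 8.13] each entry is realized in a graded Lie superalgebra whose degree 0 component is its structure algebra. That component is $\mathfrak d$ only for the entries $LW^\alpha_{2,2}$. They are the products (0.2) for
$$\omega_\alpha=\alpha x_2\,dx_1+(1+x_1)\,dx_2 .$$
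The argument above shows that their structure algebras also contain $sl_2(\mathcal O)$.

In each case $sl_2(\mathcal O)$ is the only non-abelian minimal ideal, and the centre of the associative algebra it generates is $\mathcal O$. An isomorphism with $J$ would therefore be semilinear over an automorphism of $\mathcal O$. Since $\rho=1$ on both sides, it would be the corresponding change of coordinates, and it would carry $\omega_\alpha$ to $\omega$.

But $d\omega_\alpha=(1-\alpha)\,dx_1\wedge dx_2$ is either zero or non-zero at the origin, whereas $d\omega=2x_1\,dx_1\wedge dx_2$ vanishes at the origin without being zero. $\square$
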